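\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}_g(\mathbf{Z})}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\Mg}{\mathcal{M}_{g,1}}
\newcommand{\Tg}{\mathcal{T}_{g,1}}
\newcommand{\Ag}{\mathcal{A}_{g,1}}
\newcommand{\Bg}{\mathcal{B}_{g,1}}
\newcommand{\AB}{\mathcal{AB}_{g,1}}
\newcommand{\TA}{\mathcal{TA}_{g,1}}
\newcommand{\TB}{\mathcal{TB}_{g,1}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Trivial Cocycles and the Hyperelliptic Involution]{Trivial Cocycles and the Hyperelliptic Involution of a Handlebody}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Pitsch's criterion for a family of $2$-cocycles on the Torelli groups to define an invariant of integral homology $3$-spheres. It rests on one fact, which we prove directly: the Torelli subgroup of the handlebody group is generated by commutators with a hyperelliptic involution. The argument also recovers Pitsch's generators for the Luft--Torelli group.
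\end{abstract}

\maketitle

\section*{Introduction}

Heegaard splittings turn an invariant of homology $3$-spheres into a sequence of functions on the Torelli groups, and the failure of these functions to be additive is a sequence of $2$-cocycles. In \cite{Pi} Pitsch determined which sequences of cocycles arise in this way, and applied the answer to construct the Casson invariant algebraically. The purpose of this paper is to give a simpler proof of his criterion.

Let $\mathbf{S}^3=\Hg\cup-\Hg$ be the standard Heegaard splitting of genus $g$, with Heegaard surface $\Sigma_g$. Let $\Mg$ be the mapping class group of $\Sigma_g$ relative to a disc $D$, and let $\Tg$ be the Torelli group, the kernel of its action on $H=\HH_1(\Sigma_g;\Z)$. Write $\Bg$ and $\Ag$ for the subgroups of classes that extend over the inner handlebody $\Hg$ and over the outer handlebody $-\Hg$ respectively, and put
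\[
\AB=\Ag\cap\Bg,\qquad \TB=\Tg\cap\Bg,\qquad \TA=\Tg\cap\Ag .
\]
Regluing the handlebodies by $\phi\in\Tg$ produces an element $\mathbf{S}^3_\phi$ of the set $\mathcal{S}(3)$ of oriented integral homology spheres up to diffeomorphism.

Consider $2$-cocycles $C_g:\Tg\times\Tg\to\Z$, $g\geq3$, with the following properties:
\begin{enumerate}
\item[(1)] $C_{g+1}$ restricts to $C_g$ under the stabilization map $\Tg\hookrightarrow\mathcal{T}_{g+1,1}$.
\item[(2)] $C_g(\phi,\psi)=0$ whenever $\phi\in\TB$ or $\psi\in\TA$.
\item[(3)] $C_g(\mu\phi\mu^{-1},\mu\psi\mu^{-1})=C_g(\phi,\psi)$ for all $\mu\in\AB$.
\end{enumerate}
A \emph{trivialization} of $C_g$ is a function $q:\Tg\to\Z$ such that $C_g(\phi,\psi)=q(\phi)+q(\psi)-q(\phi\psi)$. If there is one, the action of $\AB$ on the trivializations defines a class $\rho(C_g)\in\HH^1(\AB;\wedge^3H)$, the \emph{torsor} (see Section~\ref{subsec torsor}).

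\begin{theorem}[{Pitsch \cite[Theorem 2]{Pi}}]\label{thm main}
Let $(C_g)_{g\geq3}$ satisfy $(1)$--$(3)$. There is an invariant $F:\mathcal{S}(3)\to\Z$ such that $F_g(\phi)=F(\mathbf{S}^3_\phi)$ is a trivialization of $C_g$ for all $g\geq 3$ if and only if, for all $g\geq3$,
\begin{enumerate}
\item[(i)] $[C_g]=0$ in $\HH^2(\Tg;\Z)$, and
\item[(ii)] $\rho(C_g)=0$ in $\HH^1(\AB;\wedge^3H)$.
\end{enumerate}
The functions $F_g$ are then compatible with stabilization, and $F_g$ is the only $\AB$-invariant trivialization of $C_g$.
\end{theorem}

The difficult step is to show that an $\AB$-invariant homomorphism $\TB\to\Z$ is zero. In \cite{Pi} this depends on a generating set for the Luft--Torelli group, the subgroup of $\TB$ that acts trivially on $\pi_1(\Hg)$. The generators are found by extending Nielsen's presentation of $\Aut\,\pi_1(\Hg)$ to a semidirect product and lifting three families of relators to $\Bg$, with the help of Suzuki's generators and of a theorem of Hirose. Omori's normal generator for $\TB$ \cite{Om} and Riba's extension of Theorem~\ref{thm main} to coefficients with $2$-torsion \cite{Ri} both build on that generating set.

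We use instead the hyperelliptic involution of $\Hg$. Corrected near $D$, it gives a class $\iota\in\Bg$ which acts on $H$ as $-\Id$ and whose square is central.

\begin{theorem}\label{thm gen}
For $g\geq3$, the group $\TB$ is generated by the commutators $[\iota,h]$ with $h\in\Bg$.
\end{theorem}

Conjugation by $\iota$ inverts each of these commutators, so the difficult step follows at once. Theorem~\ref{thm gen} says that making $\iota$ central kills $\TB$, and in this form it can be proved with no relators to lift. Cut $\Hg$ into a ball. The involution moves one half of the ball off itself, so the twists supported in that half commute once $\iota$ is central. With the lantern relation, this shows that the twists supported on the ball generate a group that embeds in the symplectic group. A handle slide does not change this group, which therefore contains every twist about a meridian. Two classical theorems of Luft and Magnus, also used in \cite{Pi}, finish the proof.

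Several ingredients are borrowed. The formal arguments of Sections~\ref{sec heegaard} and~\ref{sec cocycles} are Pitsch's, and we include them to keep the proof complete. The pure braid group of the cut surface and the two lantern relations of Lemma~\ref{lem ball} also occur in \cite[Section 4]{Pi}; the first of these relations goes back to Johnson \cite{J1}. Lanier and Margalit \cite{LM} used a bounding pair map of genus one to show that the normal closure of a hyperelliptic involution in the mapping class group contains the Torelli group. They rely on Johnson's generation theorem, whereas here the involution serves to prove a generation theorem.

The paper is organized as follows. Section~\ref{sec heegaard} recalls how homology spheres are described by the Torelli group. In Section~\ref{sec cocycles} we deduce Theorem~\ref{thm main} from Theorem~\ref{thm gen}, and we add that condition (ii) follows from the other hypotheses. Section~\ref{sec generators}, which is independent of the first two, contains the proof of Theorem~\ref{thm gen}.

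\subsection*{General conventions}

Throughout, $g\geq3$. Curves are simple, closed, and contained in $\Sigma_{g,1}=\Sigma_g\setminus\mathrm{int}\,D$. We write $T_\gamma$ for the right-handed Dehn twist about $\gamma$, $\omega$ for the intersection form on $H$, and $[x,y]=xyx^{-1}y^{-1}$.

\section{Homology spheres and the Torelli group}\label{sec heegaard}

\subsection{The action on homology}

Let $\alpha_i,\beta_i$, $1\leq i\leq g$, be the standard curves: $\alpha_i$ bounds a disc in $-\Hg$, $\beta_i$ bounds a disc in $\Hg$, and the only intersections are one point in each $\alpha_i\cap\beta_i$. Their classes $a_i$ and $b_i$ span Lagrangians $A$ and $B$, which are the kernels of the maps from $H$ to $\HH_1(-\Hg)$ and to $\HH_1(\Hg)$. Thus $\Ag$ preserves $A$ and $\Bg$ preserves $B$. Restriction to $A$ identifies the group of symplectic automorphisms preserving both $A$ and $B$ with $\GL$.

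\begin{lemma}\label{lem GL}
The map $\AB\to\GL$ is onto. In particular, some $\varepsilon\in\AB$ acts on $H$ as $-\Id$.
\end{lemma}

\begin{proof}
For $i\neq j$ let $\gamma$ be a band sum of $\beta_i$ and $\alpha_j$, and consider the product of commuting twists $T_{\beta_i}T_{\alpha_j}T_\gamma^{-1}$ (an eyeglass twist, in the language of \cite{FS}). It extends over $\Hg$, where $\beta_i$ bounds a disc and $\alpha_j\cup\gamma$ bounds an annulus. Symmetrically, it extends over $-\Hg$. On $A$ it is the elementary matrix $a_i\mapsto a_i\pm a_j$. The half-turn of the first handle preserves every unoriented $\alpha_k$ and $\beta_k$, so it lies in $\AB$, and it acts on $A$ as $\mathrm{diag}(-1,1,\dots,1)$. These matrices generate $\GL$.
\end{proof}

\subsection{Heegaard splittings}

For $\phi,\psi\in\Tg$ write $\phi\sim\psi$ if $\psi\in\Bg\,\phi\,\Ag$. Stabilization respects all the subgroups defined above, and the Reidemeister--Singer theorem takes the following form.

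\begin{theorem}[see Morita \cite{Mo}]\label{thm RS}
The map $\phi\mapsto\mathbf{S}^3_\phi$ induces a bijection
\[
\lim_{g\to\infty}\Tg/\!\sim\ \longrightarrow\ \mathcal{S}(3).
\]
\end{theorem}

\begin{lemma}\label{lem relation}
If $\phi\sim\psi$, then $\psi=\mu\,\xi_b\,\phi\,\xi_a\,\mu^{-1}$ for some $\mu\in\AB$, $\xi_b\in\TB$ and $\xi_a\in\TA$.
\end{lemma}

\begin{proof}
Let $\psi=\zeta_b\phi\zeta_a$ with $\zeta_b\in\Bg$ and $\zeta_a\in\Ag$. Then $\zeta_b$ and $\zeta_a^{-1}$ induce the same automorphism of $H$, which must preserve both $B$ and $A$. By Lemma~\ref{lem GL} it is induced by some $\mu\in\AB$. Take $\xi_b=\mu^{-1}\zeta_b$ and $\xi_a=\zeta_a\mu$.
\end{proof}

\section{Cocycles and invariants}\label{sec cocycles}

\subsection{The torsor}\label{subsec torsor}

The coefficients of the torsor come from the following result.

\begin{theorem}[Johnson \cite{J2,J3}]\label{thm johnson}
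There is an $\Mg$-equivariant surjective homomorphism $\tau:\Tg\to\wedge^3H$ through which every homomorphism $\Tg\to\Z$ factors.
\end{theorem}

Thus $\Hom(\Tg,\Z)=\Hom(\wedge^3H,\Z)$, and $\omega$ identifies this module with $\wedge^3H$. Suppose that $C_g$ satisfies (3) and has a trivialization $q$. The other trivializations are the functions $q-m$ with $m\in\Hom(\Tg,\Z)$, and $\AB$ permutes them by $(\mu\cdot q)(\phi)=q(\mu^{-1}\phi\mu)$. The torsor $\rho(C_g)$ is the class of the crossed homomorphism $\mu\mapsto\mu\cdot q-q$. It does not depend on $q$.

\begin{lemma}\label{lem torsor}
An $\AB$-invariant trivialization of $C_g$ exists if and only if $\rho(C_g)=0$, and it is then unique.
\end{lemma}

\begin{proof}
The function $q-m$ is invariant exactly when $\mu\cdot q-q=\mu\cdot m-m$ for all $\mu$. Two invariant trivializations differ by an invariant element of $\Hom(\wedge^3H,\Z)$. This element is zero, because $\varepsilon$ acts on $\wedge^3H$ as $-\Id$.
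\end{proof}

\subsection{From cocycles to invariants}

Theorem~\ref{thm gen} is used only through the next statement.

\begin{corollary}\label{cor vanish}
Every $\AB$-invariant homomorphism from $\TB$ or from $\TA$ to $\Z$ is zero.
\end{corollary}

\begin{proof}
Let $f:\TB\to\Z$ be invariant under conjugation by $\varepsilon$. Since $\iota\varepsilon^{-1}\in\TB$, it is also invariant under conjugation by $\iota$. Let $c=[\iota,h]$ with $h\in\Bg$. As $\iota^2$ is central,
\[
\iota c\iota^{-1}=\iota^2h\iota^{-1}h^{-1}\iota^{-1}=h\iota h^{-1}\iota^{-1}=c^{-1}.
\]
Hence $f(c)=-f(c)$, and $f=0$ by Theorem~\ref{thm gen}. That theorem concerns only a handlebody with a disc in its boundary, and $\varepsilon\in\Ag$, so the same proof applies to $-\Hg$ and $\TA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Suppose that $F$ exists. Then $F_g$ is a trivialization of $C_g$, which gives (i). It is $\AB$-invariant, since $\mu\phi\mu^{-1}\sim\phi$ for $\mu\in\AB$. Lemma~\ref{lem torsor} gives (ii) and the uniqueness statement.

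Conversely, assume (i) and (ii), and let $F_g$ be the invariant trivialization of $C_g$. By (1), the restriction of $F_{g+1}$ to $\Tg$ is an invariant trivialization of $C_g$, so it equals $F_g$. By (2), the restrictions of $F_g$ to $\TB$ and $\TA$ are homomorphisms, and they vanish by Corollary~\ref{cor vanish}. Using (2) again, we get for $\mu\in\AB$, $\xi_b\in\TB$ and $\xi_a\in\TA$
\[
F_g(\mu\,\xi_b\,\phi\,\xi_a\,\mu^{-1})=F_g(\xi_b)+F_g(\phi)+F_g(\xi_a)=F_g(\phi).
\]
By Lemma~\ref{lem relation} and Theorem~\ref{thm RS}, the functions $F_g$ descend to a function $F$ on $\mathcal{S}(3)$.
\end{proof}

\subsection{A complement}

The following observation is not used elsewhere in the paper. It generalizes Pitsch's computation of the torsor of the Casson cocycle \cite[Section 3]{Pi}. The calculation modulo $2$ also appears in \cite{Ri}.

\begin{proposition}
For a family satisfying $(1)$--$(3)$, condition {\rm(i)} for all $g$ implies condition {\rm(ii)} for all $g$.
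\end{proposition}

\begin{proof}
By (1) it suffices to find an invariant trivialization for $g\geq4$. By (2), $\AB\cap\Tg$ fixes every trivialization $q$. So $\AB$ acts on the trivializations through $\GL$, where $\varepsilon$ is central of order two. Put $m=\varepsilon\cdot q-q$. For $\mu\in\AB$, the element $\varepsilon$ negates the homomorphism $\mu\cdot q-q$, and it follows that $q+\varepsilon\cdot q=2q+m$ is invariant. Hence $m$ reduces to a $\GL$-invariant homomorphism $\wedge^3H\to\Z/2\Z$.

A monomial $x\wedge y\wedge z$ in the symplectic basis omits some index $k$, and it has a factor whose dual does not occur. By symmetry, say this factor is $x=a_i$. The automorphism $a_k\mapsto a_k+a_i$, $b_i\mapsto b_i-b_k$ adds $x\wedge y\wedge z$ to $a_k\wedge y\wedge z$. Thus $m$ takes even values, and $q+m/2$ is an invariant trivialization.
\end{proof}

\section{Generators for the handlebody Torelli group}\label{sec generators}

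We now prove Theorem~\ref{thm gen}. A \emph{meridian} is a curve that bounds a disc in $\Hg$. A \emph{cut system} is a set of $g$ disjoint meridians with connected complement. Its discs cut $\Hg$ into a ball, so every curve disjoint from it is a meridian, and $\Bg$ acts transitively on cut systems. We take the base point in $D$ and quote two classical results.

\begin{theorem}[{Luft \cite{Lu}; see \cite[Section 5.1]{HM} for the version relative to $D$}]\label{thm luft}
The homomorphism $\eta:\Bg\to\Aut\,\pi_1(\Hg)$ is onto, and its kernel is generated by the twists about meridians.
\end{theorem}

\begin{theorem}[Magnus \cite{Ma}]\label{thm magnus}
In the automorphism group of the free group on $x_1,\dots,x_g$, the kernel $IA$ of the map to $\GL$ is the normal closure of the automorphism $K$ that sends $x_1$ to $x_2^{-1}x_1x_2$ and fixes the other generators.
\end{theorem}

We also use the lantern relation \cite[Section 5.1]{FM}. In a disc with three holes, join the holes in pairs by the sides of a triangle, and take the three curves that surround a side and its two holes. The product of the twists about these curves, in a suitable order, equals the product of the four boundary twists.

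\subsection{A symmetric model}\label{subsec model}

Regard $\mathbf{C}\cup\{\infty\}$ as the boundary of a ball, with $D=\{|z|\geq2\}$. Let $V$ be the set of $2g$-th roots of unity, and let $V_+\subset V$ consist of $g$ consecutive roots. Around the points of $V$ take very small round discs of equal radius, the \emph{holes}. We obtain $\Hg$ by attaching a handle to each pair of opposite holes. Its boundary is obtained by removing the holes and gluing the circle around $p$ to the circle around $-p$ by the reflection that exchanges $p$ and $-p$. The glued circles form a cut system $\Delta_0$.

For a nonempty set $I\subset V$, let $\gamma_I$ be the boundary of a thin neighbourhood of the convex hull of the holes in $I$, and let $T_I$ be the twist about $\gamma_I$. We omit braces in subscripts. Then $T_{-p}=T_p$, the classes $[\gamma_p]$ with $p\in V_+$ form a basis of $B=\ker(H\to\HH_1(\Hg))$, and $[\gamma_I]=\sum_{p\in I}[\gamma_p]$.

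The rotation $z\mapsto-z$ extends to an involution of $\Hg$ that turns each handle end for end. On $\Sigma_g$ it has $2g+2$ fixed points: $0$, $\infty$, and two on each glued circle. So the quotient surface is a sphere, and the action on $H$ is $-\Id$. Undoing the rotation of $D$ by a half twist in a collar of $\partial D$, we obtain the class $\iota\in\Bg$. Its square is $T_{\partial D}^{\pm1}$, which is central. Moreover $\iota(\gamma_I)=\gamma_{-I}$, and $\eta(\iota)$ inverts each of the generators $x_1,\dots,x_g$ of $\pi_1(\Hg)$ given by the handles.

Let $N$ be the subgroup generated by the commutators $[\iota,h]$, $h\in\Bg$. It is normal in $\Bg$, because $k[\iota,h]k^{-1}=[\iota,k]^{-1}[\iota,kh]$. It lies in $\TB$, because $-\Id$ is central. We must show that $N=\TB$. We write $\equiv$ for equality in $\Bg/N$, where $\iota$ is central.

\begin{lemma}\label{lem pair}
If two disjoint nonseparating meridians $\gamma,\gamma'$ together bound a subsurface of genus one of $\Sigma_{g,1}$, then $T_\gamma\equiv T_{\gamma'}$.
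\end{lemma}

\begin{proof}
For $q\neq\pm p$ the curves $\gamma_{p,q}$ and $\gamma_{-p,-q}$ form such a pair, and
\begin{equation}\label{eq opposite}
T_{-p,-q}=\iota\,T_{p,q}\,\iota^{-1}\equiv T_{p,q}.\tag{a}
\end{equation}
Any such pair bounds disjoint discs. These cut $\Hg$ into a solid torus with two marked discs and a handlebody of genus $g-2$ with three marked discs, one of which is $D$. A handlebody with labelled discs in its boundary is determined, up to orientation-preserving diffeomorphism, by its genus and the number of discs. Hence $\Bg$ acts transitively on these pairs, and the lemma follows because $N$ is normal.
\end{proof}

\subsection{Twists disjoint from a cut system}

The twist about a meridian of class $v\in B$ acts on $H$ as the transvection $t_v$. Let $S$ be the group generated by the $t_v$, $v\in B$. Since $\omega$ vanishes on $B$, the rule $t_v\mapsto v\otimes v$ identifies $S$ with the additive group of symmetric tensors in $B\otimes B$. So for any basis $e_1,\dots,e_g$ of $B$, and any choice of one sign for each pair $i<j$,
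\begin{equation}\label{eq basis}
\text{the elements $t_{e_i}$ and $t_{e_i\pm e_j}$ form a basis of the free abelian group $S$.}\tag{b}
\end{equation}
For a cut system $\Delta$, let $P_\Delta$ be the subgroup of $\Bg/N$ generated by the twists about curves disjoint from $\Delta$.

\begin{lemma}\label{lem ball}
The action on homology is an isomorphism $P_\Delta\to S$.
\end{lemma}

\begin{proof}
We may assume that $\Delta=\Delta_0$. Cutting $\Sigma_{g,1}$ along $\Delta_0$ gives a disc with $2g$ holes. Its mapping class group is the framed pure braid group, which is generated by the twists $T_p$ and $T_{p,q}$ with $p,q\in V$ \cite[Section 9.3]{FM}. These twists therefore generate $P_\Delta$.

If a nonempty set $I\subset V$ lies strictly on one side of the diameter $[q,-q]$, then Lemma~\ref{lem pair} gives $T_{I\cup\{q,-q\}}\equiv T_I$. As $g\geq3$, there are two roots $p,r$ on one side of this diameter. Up to the order of the factors on the right, the lantern relation gives
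\[
T_{q,-q}\,T_p\,T_r\,T_{p,r,q,-q}=T_{p,q,-q}\,T_{r,q,-q}\,T_{p,r}.
\]
Since $T_p$, $T_r$ and $T_{p,r}$ commute, this reduces modulo $N$ to $T_{q,-q}\equiv1$. For any $p\neq\pm q$, a second lantern relation gives, again up to order,
\[
T_p\,T_q\,T_{-q}\,T_{p,q,-q}=T_{p,q}\,T_{p,-q}\,T_{q,-q}.
\]
Modulo $N$ it expresses $T_{p,-q}$ in terms of $T_p$, $T_q$ and $T_{p,q}$. With \eqref{eq opposite}, we conclude that $P_\Delta$ is generated by the $T_p$ and $T_{p,q}$ with $p,q\in V_+$.

These generators commute. This is clear for the $T_p$. For the others, $T_{p,q}\equiv T_{-p,-q}$, and $\gamma_{-p,-q}$ is disjoint from every $\gamma_{r,s}$ with $r,s\in V_+$, since a line separates $V_+$ from $-V_+$. By \eqref{eq basis} the generators map to a basis of $S$, which proves the lemma.
\end{proof}

\subsection{Changing the cut system}

Let $\Delta=\{\delta_1,\dots,\delta_g\}$ be a cut system, numbered arbitrarily. A \emph{slide} replaces $\delta_1$ by a curve $\delta_1'$ such that $\delta_1$, $\delta_2$ and $\delta_1'$ bound a pair of pants $Y\subset\Sigma_{g,1}$ disjoint from the other $\delta_i$. The result is again a cut system.

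\begin{lemma}\label{lem slide}
If $\Delta'$ is obtained from $\Delta$ by a slide, then $P_{\Delta'}=P_\Delta$.
\end{lemma}

\begin{proof}
Cut $\Sigma_{g,1}$ along $\Delta$ and remove $Y$. What remains is connected, and its boundary still contains a copy of every $\delta_i$. Its interior therefore contains a curve parallel to each $\delta_i$, and a band sum of $\delta_i$ and $\delta_j$ for each $i<j$. These curves miss both $\Delta$ and $\Delta'$, so $P_\Delta\cap P_{\Delta'}$ maps onto $S$ by \eqref{eq basis}. By Lemma~\ref{lem ball}, this intersection equals both $P_\Delta$ and $P_{\Delta'}$.
\end{proof}

The next lemma is standard. We give the usual outermost arc argument, to show that the disc $D$ causes no difficulty.

\begin{lemma}\label{lem wave}
Given a meridian $\gamma$, any cut system $\Delta$ can be made disjoint from $\gamma$ by slides and isotopies in $\Sigma_{g,1}$.
\end{lemma}

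\begin{proof}
Make $\gamma$ transverse to $\Delta$ and suppose that they meet. Choose disjoint discs $E_i$ bounded by the $\delta_i$, and a disc bounded by $\gamma$ that meets them in arcs only. An outermost arc, lying in $E_1$ say, cuts from the latter disc a half-disc whose interior misses all the $E_i$. Surgery of $E_1$ along this half-disc gives two meridians disjoint from $\Delta$, each meeting $\gamma$ in fewer points than $\delta_1$ does. Suitably oriented, their classes add up to $[\delta_1]$. So one of them, $\delta_1'$, is homologically independent of $\delta_2,\dots,\delta_g$ and forms a cut system with them.

Compress $\Sigma_g$ along $\delta_2,\dots,\delta_g$. The curves $\delta_1$ and $\delta_1'$ divide the resulting torus into two annuli. Move $\delta_1$ to $\delta_1'$ across the annulus that does not contain $D$. Each passage over one of the $2g-2$ discs created by the compression is a slide. We conclude by induction on the number of intersection points.
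\end{proof}

\begin{proposition}\label{prop LT}
The Luft--Torelli group $\ker\eta\cap\Tg$ is contained in $N$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem slide} and~\ref{lem wave}, $P_{\Delta_0}$ contains the class of every twist about a meridian. By Theorem~\ref{thm luft} it contains the image of $\ker\eta$. By Lemma~\ref{lem ball} it acts faithfully on $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm gen}}

Let $\lambda$ be the automorphism of $\pi_1(\Hg)$ that sends $x_1$ to $x_2x_1$ and fixes the other generators. Since $\eta(\iota)$ inverts every generator, it conjugates $\lambda$ to the automorphism $x_1\mapsto x_1x_2$. Hence $[\eta(\iota),\lambda]=K$. As $\eta$ is onto, $\eta(N)$ is a normal subgroup containing $K$, so it contains $IA$ by Theorem~\ref{thm magnus}.

Now let $\xi\in\TB$. Then $\eta(\xi)\in IA$, so $\eta(\xi)=\eta(n)$ for some $n\in N$. The element $\xi n^{-1}$ lies in $\ker\eta\cap\Tg$, hence in $N$ by Proposition~\ref{prop LT}. Therefore $N=\TB$. \qed

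\medskip

{\bf Remark:} The proof of Proposition~\ref{prop LT} uses only that $N$ is normal in $\Bg$, lies in $\Tg$, and satisfies Lemma~\ref{lem pair}, of which \eqref{eq opposite} is a special case. So it applies equally to the subgroup generated by the maps $T_\gamma T_{\gamma'}^{-1}$ of that lemma, and shows that these maps generate the Luft--Torelli group. This is the generation theorem of \cite[Section 4]{Pi}, in the genus one form given in \cite{Om} and \cite{Ri}.

\begin{thebibliography}{99}

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{FS} M. Freedman and M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem{HM} K. Habiro and G. Massuyeau, \emph{The Johnson--Morita theory for the handlebody group}, arXiv:2401.07705.

\bibitem{J1} D. Johnson, \emph{Homeomorphisms of a surface which act trivially on homology}, Proc. Amer. Math. Soc. \textbf{75} (1979), 119--125.

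\bibitem{J2} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal{I}_g$}, Math. Ann. \textbf{249} (1980), 225--242.

\bibitem{J3} D. Johnson, \emph{The structure of the Torelli group III: the abelianization of $\mathcal{I}$}, Topology \textbf{24} (1985), 127--144.

\bibitem{LM} J. Lanier and D. Margalit, \emph{Normal generators for mapping class groups are abundant}, arXiv:1805.03666.

\bibitem{Lu} E. Luft, \emph{Actions of the homeotopy group of an orientable $3$-dimensional handlebody}, Math. Ann. \textbf{234} (1978), 279--292.

\bibitem{Ma} W. Magnus, \emph{\"Uber $n$-dimensionale Gittertransformationen}, Acta Math. \textbf{64} (1935), 353--367.

\bibitem{Mo} S. Morita, \emph{Casson's invariant for homology $3$-spheres and characteristic classes of surface bundles I}, Topology \textbf{28} (1989), 305--323.

\bibitem{Om} G. Omori, \emph{A small normal generating set for the handlebody subgroup of the Torelli group}, arXiv:1607.06553.

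\bibitem{Pi} W. Pitsch, \emph{Trivial cocycles and invariants of homology $3$-spheres}, Adv. Math. \textbf{220} (2009), 278--302. Numbering refers to the May 2006 preprint, arXiv:math/0605725.

\bibitem{Ri} R. Riba, \emph{The Rohlin invariant and $\mathbb{Z}/2$-valued invariants of homology spheres}, arXiv:2010.11766.

\end{thebibliography}

\end{document}
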